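\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Py}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\keff}{k_{\mathrm{eff}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eone}{\mathbf{e}_1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\begin{document}

\title{Sample-Adaptive Model Hierarchies for Lognormal Flow\\ at Arbitrary Contrast}
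\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that adapting the model hierarchy to each sample reduces the cost of a lognormal flow computation from a power of the standard deviation $\sigma$ of the log-permeability to a power of $\log\sigma$. The log-permeability is a Mat\'ern field of any smoothness $0<\nu<1$ in any dimension $d\ge2$, and the quantity of interest is the logarithm of the effective permeability. For every $s<\nu$, we compute it to root mean square error $\epsilon$ at cost $\cO(1+\epsilon^{-d/(2s)})$ times a power of $\log(3\sigma/\epsilon)$. By contrast, already for $\epsilon=1$, a method that reads the coefficient at sample-independent points needs $\sigma^{1/\nu}$ of them, and a uniform grid needs $\sigma^{d/\nu}$, up to logarithms. The gain comes from a localisation theorem: although the medium is rough on all scales, almost all the energy is dissipated in polylogarithmically many boxes, and these can be found from coarse to fine. For $\nu>d/4$, the hierarchy gives an unbiased Continuous Level Monte Carlo estimator with bounded expected cost and with the variance of an exact sample, up to constants independent of $\sigma$.
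\end{abstract}

\section{Introduction}

The permeability of rock is uncertain, rough, and varies over many orders of magnitude. A standard model is the lognormal field $e^{\sigma g}$, where $g$ is a Gaussian field with H\"older continuous samples. Statistics of the resulting flow are commonly computed by \emph{multilevel Monte Carlo} (MLMC) \cite{heinrich,giles,cliffe}, whose dependence on the tolerance was analysed in \cite{charrier,teckentrup}. The constants in that analysis are moments of the contrast of the coefficient, and grow like $\exp(C\sigma^2)$.

One natural remedy is to refine the mesh differently for each sample \cite{eigel,kornhuber,beck}, or to refine only the samples that need it \cite{elfverson}. Detommaso, Dodwell and Scheichl \cite{clmc} introduced \emph{Continuous Level Monte Carlo} (CLMC) as a framework for such hierarchies, including unbiased estimators in the spirit of \cite{rhee}. Their complexity theorem takes the convergence and cost rates as hypotheses. Their lognormal experiment shows a gain of about a factor of four, and they point to strong variations of the coefficient as a difficulty for both the error estimator and the solver. This leaves a basic question open: how much can sample-adaptivity gain for a lognormal medium? The coefficient is equally rough everywhere, so there is no evident singularity to refine towards.

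In this paper, we show that for the effective permeability the gain is exponential, as a function of $\sigma$. There are three contributions:
\begin{itemize}
\item a sample-adaptive algorithm whose total cost, including refinement and linear algebra, is polylogarithmic in $\sigma$, and whose rate in the tolerance is the finite element rate for fixed $\sigma$ (Theorem~\ref{thm:upper});
\item a lower bound, polynomial in $\sigma$, for every method that uses sample-independent points (Theorem~\ref{thm:lower});
\item a complexity bound for the mean, with no assumed rates and with constants independent of $\sigma$ (Corollary~\ref{cor:clmc}).
\end{itemize}

The idea that a strongly disordered medium is controlled by a few bottlenecks goes back to the critical path analysis of Ambegaokar, Halperin and Langer \cite{ahl}. For a \emph{smooth} log-permeability the bottlenecks are saddle points, and this leads to the network approximations of Kozlov \cite{kozlov} and of Borcea and Papanicolaou \cite{borcea}. Our fields are nowhere differentiable, and their level sets have bottlenecks on every scale. Proposition~\ref{prop:local} shows that the flow localises nevertheless. High-contrast homogenisation \cite{akl} concerns a different regime, in which the domain is large compared with the correlation length.

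The closest algorithmic result that we know of is that of Grill, Valko and Munos \cite{grill}, who find the maximum of a Brownian path to accuracy $\epsilon$ with $\cO(\log^2(1/\epsilon))$ adaptive evaluations. There, a region can be discarded because its values are too low. Here that test would retain a whole level surface, and regions have to be discarded because of how they are connected. Our proofs borrow two general ideas. One is to perturb a Gaussian field along Cameron--Martin directions, as is common in level-set percolation (see e.g.\ \cite{dewan}). The other is to show that resonant boxes are sparse on each scale, as in the multiscale analysis of Wegner, Fr\"ohlich and Spencer \cite{wegner,frohlich}.

The paper is organised in the following way. Section~\ref{sec:main} presents the model problem, the main idea and the complexity results. Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:analysis} analyses it. Section~\ref{sec:concl} discusses limitations and open problems. The complexity results are deduced in Appendix~\ref{app:complexity}, and Appendix~\ref{app:fe} contains the finite element estimates.

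\section{Continuous level Monte Carlo at high contrast}\label{sec:main}

\subsection{Background: the model problem and the CLMC estimator}

Let $D=(0,1)^d$ with $d\ge2$, and let $|\cdot|$ be the maximum norm on $\R^d$. Let $g$ be a centred stationary Mat\'ern field on $\R^d$ with unit variance. Its spectral density is proportional to $(\lambda^{-2}+\|\zeta\|_2^2)^{-\nu-d/2}$, where $\lambda>0$ and $0<\nu<1$. The case $\nu=1/2$ is the isotropic exponential covariance. For $\sigma\ge1$, consider the flow cell
\[
-\nabla\cdot(e^{\sigma g}\nabla u)=0\ \text{ in }D,\qquad u=1\ \text{ on }\{x_1=0\},\qquad u=0\ \text{ on }\{x_1=1\},
\]
with no flux through the other faces. We call the two Dirichlet faces \emph{electrodes}. The quantity of interest is
\[
\cQ:=\log\keff,\qquad \keff:=\int_D e^{\sigma g}\|\nabla u\|_2^2\,dx .
\]
An absolute error in $\cQ$ is thus a relative error in $\keff$.

We fix $s\in(0,\nu)$ and put $\gamma:=d/(2s)$. Constants $C$ and $p$ depend only on $d,\nu,\lambda,s$, and never on $\sigma$ or on the tolerance. A point evaluation of $g$, a random number and a real arithmetic operation (including $\exp$, $\log$ and rounding) each have unit cost.

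We have $|\cQ|\le\sigma\|g\|_{L^\infty(D)}$ and
\begin{equation}\label{eq:var}
\sigma^2/C\le\V[\cQ]\le C\sigma^2;
\end{equation}
the lower bound is explained in Section~\ref{sec:field}. So even with exact samples at unit cost, Monte Carlo would need work of order $\sigma^2\varepsilon^{-2}$ to estimate $\Ev[\cQ]$ to accuracy $\varepsilon$.

Let $(Q(\ell))_{\ell\ge0}$ be a family of approximations with $Q(0)=0$, and let $L\sim\mathrm{Exponential}(r)$ be independent of it. The unbiased CLMC estimator of \cite{clmc} averages independent copies of
\begin{equation}\label{eq:Y}
Y:=\int_0^{L}e^{r\ell}\,\frac{dQ}{d\ell}(\ell)\,d\ell .
\end{equation}

\subsection{Sample-adaptive refinement: the main idea}

The coefficient changes by a factor of order one over distances $\sigma^{-1/\nu}$, so a mesh that resolves it has $\sigma^{d/\nu}$ cells. Let $\tau$ be the highest level $c$ at which $\{g\ge c\}$ joins the electrodes. Regions well above $\tau$ act as perfect conductors, and regions well below it as insulators. We need to find out how the conductors are connected without resolving their rough boundaries.

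Two facts make this possible. First, a path cannot follow a level set for long without being attached to a place where $g$ is substantially higher. The same is true, with high probability, of the random walk that represents the flow. Such places can be seen on a coarse grid, so the connectivity of a box is described by the levels at which finitely many grid points become connected. Second, these levels have bounded densities, and are rarely close to a given $c$. We refine a box only when one of them is close to $c$, and we prove that the number of refined boxes does not grow from one scale to the next.

\subsection{Complexity theorem}

\begin{theorem}[Complexity Theorem]\label{thm:upper}
There are constants $C,p$ such that, for all $\sigma\ge1$ and $0<\epsilon\le\sigma$, a randomised algorithm using adaptively chosen point values of $g$ returns $Q_\epsilon$ with
\[
\Ev\big[(Q_\epsilon-\cQ)^2\big]\le\epsilon^2
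\qquad\text{and}\qquad
\Ev[\mathrm{cost}]\le C\,\big(\log(3\sigma/\epsilon)\big)^{p}\,\big(1+\epsilon^{-\gamma}\big).
\]
\end{theorem}

For fixed $\sigma$, the exponent $\gamma$ is the one given by finite elements with exact quadrature and an optimal solver \cite{teckentrup}. The unit cost of point values hides no power of $\sigma$. Sequential conditioning generates $n$ adaptively chosen values exactly from $\cO(n^3)$ operations and covariance evaluations, which for fixed $\epsilon$ is still polylogarithmic in $\sigma$.

The next result shows that sample-adaptivity is responsible for the gain.

\begin{theorem}\label{thm:lower}
There are constants $p,\sigma_0$ such that the following holds for $\sigma\ge\sigma_0$. Let $\mathcal X\subset\overline D$ be a deterministic finite set whose points have $n$ distinct first coordinates. If a measurable function $\widehat Q$ of $(g(x))_{x\in\mathcal X}$ satisfies $\Ev[(\widehat Q-\cQ)^2]\le1$, then
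\[
n\ge\sigma^{1/\nu}(\log\sigma)^{-p}.
\]
In particular, $\mathcal X$ has at least this many points, and a uniform grid needs at least $\sigma^{d/\nu}(\log\sigma)^{-dp}$ points.
\end{theorem}

By conditioning, the bound extends to randomised methods that use a given number of points chosen independently of $g$. It concerns the approximation of samples, and so applies to the finest level of any sample-independent hierarchy that reaches root mean square accuracy one.

To estimate the mean, put $Q(0)=0$ and $Q(j)=Q_{\sigma e^{-j}}$ for integers $j\ge1$, all for the same sample of $g$, and interpolate linearly.

\begin{corollary}\label{cor:clmc}
Let $\sigma\ge1$ and $0<\varepsilon\le\sigma$.
\begin{enumerate}
\item[(a)] If $\nu>d/4$, choose $s\in(d/4,\nu)$ and $r\in(\gamma,2)$. Then the estimator \eqref{eq:Y} satisfies
\[
\Ev[Y]=\Ev[\cQ],\qquad \V[Y]\le C\,\V[\cQ],\qquad \Ev[\mathrm{cost}]\le C,
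\]
where $C$ may also depend on $r$. Hence $\Ev[\cQ]$ is estimated with mean square error $\varepsilon^2$ at expected cost $C\sigma^2\varepsilon^{-2}$.
\item[(b)] If $\nu\le d/4$, MLMC on the same hierarchy reaches mean square error $\varepsilon^2$ at expected cost
\[
C\sigma^2\varepsilon^{-2}+C\big(\log(3\sigma/\varepsilon)\big)^p\varepsilon^{-\gamma}.
\]
\end{enumerate}
\end{corollary}

Thus, in case (a), solving the PDE costs only a constant factor more than receiving exact samples, however large the contrast is.

\section{Implementation of the hierarchy}\label{sec:alg}

\subsection{Finite elements as a resistor network}

Let $\Lambda$ be a sufficiently large integer and let $N:=e^\Lambda$. Eventually $\Lambda$ will be a multiple of $\log(3\sigma/\epsilon)$. For a dyadic mesh width $h$, let $V:=h\Z^d\cap\overline D$ and let $E$ be the set of nearest-neighbour edges. We always assume that
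\begin{equation}\label{eq:size}
d!\,\#E\le N .
\end{equation}
This grid is never assembled. The algorithm accesses only a small part of it.

Split each grid cube into its $d!$ Kuhn simplices. Each simplex has exactly one edge parallel to each axis. Let $P_e$ be the union of the closed simplices having $e\in E$ as an edge, and let $m_e:=h^{-d}\operatorname{vol}(P_e)\in[1/d!,1]$. For continuous piecewise linear $v$,
\begin{equation}\label{eq:kuhn}
\int_De^{\sigma g}\|\nabla v\|_2^2\,dx=\sum_{e\in E}\bar\kappa_e(\nabla_ev)^2,\qquad \bar\kappa_e:=h^{-2}\int_{P_e}e^{\sigma g}\,dx,
\end{equation}
where $\nabla_ev$ is the difference of $v$ along $e$. We approximate $\bar\kappa_e$ by $h^{d-2}\kappa_e$, where
\[
\kappa_e:=m_ee^{\sigma w_e},\qquad w_e:=g(X_e),\qquad X_e\in P_e .
\]
In the algorithm, $X_e$ is drawn uniformly from $P_e$ when first needed, and then stored. (For randomised quadrature in finite elements, see \cite{kruse}.) Edges inside an electrode carry no potential difference, and for them we set $w_e:=+\infty$.

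Let $K$ be the effective conductance between the electrodes, and let $\mu_e$ be the fraction of the energy dissipated in $e$. We use the Dirichlet and Thomson principles freely, together with the fact that a unit current is acyclic and has size at most one on each edge \cite{lyons}.

A \emph{$c$-path} is a lattice path all of whose edges have $w_e\ge c$. From now on, $\tau$ is the largest $c$ for which a $c$-path joins the electrodes. Then
\begin{equation}\label{eq:Ktau}
N^{-1}e^{\sigma\tau}\le K\le Ne^{\sigma\tau}.
\end{equation}
For the first bound, send all the current along one $\tau$-path. For the second, test with the indicator of the vertices joined to the left electrode by edges with $w_e>\tau$.

\subsection{Boxes and the refinement indicator}

Let $R$ be a power of two with $\Lambda^{d+6}\le R^\nu<2\Lambda^{d+6}$, and put
\[
q:=\Big\lceil\frac{4d+2}{\nu}\Big\rceil,\qquad \rho_j:=R^{-j},\qquad \eta_j:=\rho_{j+q}^\nu,\qquad t_j:=\rho_{j+2q}^\nu .
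\]
Let $V_j:=\rho_j\Z^d\cap\overline D$ and $V(x,\rho):=\{y\in V:|y-x|\le\rho\}$. Let $J^*$ be the largest $j\ge1$ with $\rho_{j+2q+1}\ge h$, or $0$ if there is none.

For $1\le j\le J^*$, a \emph{box of generation $j$} is a set $V(z,3\rho_j)$ with centre $z\in V_j$. The only box of generation $0$ is $V$. The \emph{children} of a box $B$ of generation $j<J^*$ are the boxes of generation $j+1$ whose centres lie in $B$.

Let $B$ have generation $j\ge1$. For $y,y'\in B\cap V_{j+1}$, let $\theta_B(y,y')$ be the largest $c\le+\infty$ such that a $c$-path in $B$ joins $y$ and $y'$. Given a level $c$, the refinement indicator is the \emph{gap}
\[
\Delta(B):=\min_{y,y'}|\theta_B(y,y')-c| .
\]
We define $\tilde\theta_B$ and $\tilde\Delta(B)$ in the same way on the coarser lattice $B\cap V_{j+2q+1}$. There, each edge is weighted by the value of $g$ at its midpoint, or by $+\infty$ if it lies in an electrode. These approximations cost $R^C\le\Lambda^{C}$ operations to compute.

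\subsection{The algorithms}

All levels are taken from $\LL:=\{c\in N^{-1}\Z:|c|\le10\Lambda\}$. The first algorithm decides which points of a set $U\subset V$ are joined by $c$-paths.

\begin{algo}[$\mathrm{Refine}(c,U)$]\label{alg:refine}\leavevmode
\begin{enumerate}
\item Put $F_0:=\{V\}$. Boxes in the families $F_j$ are called \emph{flagged}.
\item For $j=1,\dots,J^*$, inspect each child $B$ of a box in $F_{j-1}$. If $B$ meets $U$ or $\tilde\Delta(B)\le\frac32t_j$, put $B$ into $F_j$. Otherwise \emph{link} every pair $y,y'$ with $\tilde\theta_B(y,y')>c$.
\item Evaluate $w_e$ on all edges in the boxes of $F_{J^*}$, and link the endpoints whenever $w_e\ge c$.
\item Return the families $F_j$ and the partition of $U$ into the classes generated by the links.
\end{enumerate}
\end{algo}

The second algorithm approximates $\tau$ and $K$. Its steps 2--5 are used only when
\begin{equation}\label{eq:fine}
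\sigma\le N\qquad\text{and}\qquad h\le\sigma^{-1/\nu}.
\end{equation}
Put $\delta:=\Lambda/\sigma$, so that $e^{\sigma\delta}=N$. Let $J\le J^*$ be the largest $j\ge1$ with $\rho_{j+2q+1}\ge\sigma^{-1/\nu}$, or $0$ if there is none. The corners $0$ and $\eone=(1,0,\dots,0)$ represent the two electrodes.

\begin{algo}[Effective conductance]\label{alg:main}\leavevmode
\begin{enumerate}
\item By bisection, find the largest $\hat\tau\in\LL$ for which $\mathrm{Refine}(\hat\tau,\{0,\eone\})$ returns one class.
\item Choose $c,c^+\in\LL$ with $3\delta\le\hat\tau-c\le3\delta+1/N$ and $8\delta\le c^+-c\le9\delta$.
\item Run $\mathrm{Refine}(c,\emptyset)$. Let $Z_j$ be the set of edges contained in a box of $F_j$, and let $Z:=Z_J$.
\item Run $\mathrm{Refine}(c^+,U)$, where $U$ consists of $0$, $\eone$ and the endpoints of $Z$. The \emph{reduced network} has the resulting classes as nodes. Its edges are the $e\in Z$ with $c\le w_e<c^+$, with conductances $\kappa_e$.
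\item Return the effective conductance $\widehat K$ between the classes of $0$ and $\eone$, computed to relative accuracy $\cO(1/N)$.
\end{enumerate}
\end{algo}

For step 5 we use the theorem of Spielman and Teng \cite{spielman}: a weighted graph Laplacian system with $m$ nonzero entries can be solved to relative energy-norm error $1/N$ in expected time $\cO(m(\log m)^{C}\log N)$, whatever the weights.

\section{Analysis of the adaptive hierarchy}\label{sec:analysis}

In this section the points $X_e$ are fixed, and all estimates are uniform in them. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-\Lambda^2/C}$. This property survives intersections of $N^C$ events, which covers all unions over vertices, boxes and levels below.

\subsection{Two properties of the random field}\label{sec:field}

\noindent\textbf{(G1)} \emph{W.o.p., $|g|\le\Lambda$ on $\overline D$, and for all $\rho\ge1/N$ and all $x,y\in\overline D$ with $|x-y|\le\rho$,}
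\[
|g(x)-g(y)|\le\Lambda^2\rho^\nu\,(|x-y|/\rho)^s .
\]
Indeed, $\Ev[(g(x)-g(y))^2]\le C|x-y|^{2\nu}$. By Dudley's theorem, the supremum of
\[
|g(x)-g(y)|\big/\big(|x-y|^\nu\log^{1/2}(e/|x-y|)\big)
\]
over $\overline D\times\overline D$ is almost surely finite. By the Borell--TIS inequality \cite{adler}, both it and $\|g\|_{L^\infty(D)}$ have Gaussian tails, and so are at most $\Lambda$ w.o.p.

A \emph{bump of scale $\ell\le1$} is a smooth function $\R^d\to[0,1]$ whose derivatives of order $m\le d+1$ are bounded by $C\ell^{-m}$.

\medskip
\noindent\textbf{(G2)} \emph{Let $\psi_1,\dots,\psi_n$ be bumps of scale $\ell$ whose supports have bounded overlap and volume at most $Cv$. For $0<b\le\ell^{\nu+d/2}v^{-1/2}/C$, we can realise $g$ as}
\[
g=g'+b\sum_i\xi_i\psi_i,
\]
\emph{where the $\xi_i$ are independent standard normal variables, independent of the Gaussian field $g'$.}
\medskip

Indeed, the Cameron--Martin space of $g$ is $H^{\nu+d/2}(\R^d)$. Interpolation between $L^2$ and $H^{d+1}$ gives
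\[
\Big\|\sum_i\alpha_i\psi_i\Big\|_{H^{\nu+d/2}}^2\le Cv\ell^{-2\nu-d}\sum_i\alpha_i^2 .
\]
By duality, the covariance of $g$ minus $b^2\sum_i\psi_i\otimes\psi_i$ is positive semidefinite, and we take it as the covariance of $g'$. With a single bump equal to one on $\overline D$, we get $\cQ(g)=\cQ(g')+\sigma b\xi_1$, which proves the lower bound in \eqref{eq:var}.

Given a level $c$, put $b_j:=\rho_j^\nu\Lambda^{-d-3}$. A \emph{$j$-hub} is an endpoint of an edge with $w_e\ge c+b_j$. In particular, every vertex of an electrode is a hub.

\begin{lemma}\label{lem:coarse}
Assume the bounds in \textnormal{(G1)}, and let $1\le j\le J^*$.
\begin{enumerate}
\item[(a)] For a box $B$ of generation $j$, the thresholds $\theta_B$ and $\tilde\theta_B$ are infinite for the same pairs, and otherwise differ by at most $t_j/4$.
\item[(b)] Every $j$-hub $y$ is joined by a $(c+t_j)$-path in $V(y,\rho_{j+1})$ to a point of $V_{j+1}$, called its \emph{anchor}.
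\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\rho=\rho_{j+2q+1}$. Subdivision turns a coarse path in $B$ into a fine one. Rounding each coordinate to the nearest multiple of $\rho$ turns a fine path in $B$ into a coarse one. Both operations fix $V_{j+1}$ and preserve the electrodes. Both lower the weights by at most $\Lambda^2(2\rho)^\nu\le t_j/4$.

(b) Take a shortest lattice path to a nearest point of $V_{j+1}$. If $y$ lies in an electrode, so does this path. Otherwise its weights are at least $c+b_j-\Lambda^2(2\rho_{j+1})^\nu\ge c+b_j/2\ge c+t_j$.
\end{proof}

\subsection{Screening by hubs}

Let $G_c$ be the \emph{truncated network}, with conductances
\[
m_e\min\{e^{\sigma(w_e-c)},N^{26}\}\quad\text{if }w_e\ge c,\qquad 0\quad\text{otherwise}.
\]
They are nondecreasing in $w_e$, their sum is at most $N^{27}$, and the nonzero ones are at least $1/d!$. The random walk on $G_c$ crosses edges with probabilities proportional to their conductances.

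\begin{lemma}[Screening]\label{lem:screen}
For any $\sigma\ge1$, the following holds w.o.p.\ for all $c\in\LL$, $1\le j\le J^*$ and $x\in V$. Suppose that a $c$-path joins $x$ to a vertex at distance $\rho_j$. Then the walk on $G_c$ started at $x$ visits a $j$-hub before leaving $V(x,\rho_j)$, with probability at least $1-N^{-10}$. In particular, a $c$-path in $V(x,\rho_j)$ joins $x$ to a $j$-hub.
\end{lemma}

\begin{proof}
Fix $c,j,x$. Put $n=\Lambda^2$ and $\ell=h\lfloor\rho_j/(8nh)\rfloor$, so that $\ell\ge h$ and $\ell\ge\rho_j/(16n)$. For $1\le i\le n$, let
\[
W_i=V(x,8i\ell),\qquad \Gamma_i=\{y\in V:|y-x|=8i\ell\}.
\]
Choose bumps $\psi_i$ of scale $\ell$ that equal one where $\big||y-x|-8i\ell\big|\le\ell$ and vanish where this quantity exceeds $3\ell$. We apply (G2) with $v=\rho_j^d$ and $b=b_j$. This is allowed because $\ell^{\nu+d/2}v^{-1/2}\ge\rho_j^\nu\Lambda^{-d-2}/C$.

Condition on $g'$. The weights in $W_i$ then depend only on $\xi_1,\dots,\xi_i$. Whether $x$ is a hub depends only on $g'$, and we may assume that it is not.

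Let $\cE_i$ be the energy form of $G_c$ restricted to $W_i$. Let $\cH_i$ be the set of endpoints of edges in $W_i$ with $w_e\ge c+b_j$. Define
\begin{align*}
K_i^-&=\min\{\cE_i(f):f(x)=1,\ f=0\text{ on }\cH_i\},\\
K_i^+&=\min\{\cE_i(f):f(x)=1,\ f=0\text{ on }\cH_i\cup\Gamma_i\},
\end{align*}
and put $K_0^-=0$ and $K_0^+=N^{27}$. Restriction and extension by zero give
\begin{equation}\label{eq:nested}
K_{i-1}^-\le K_i^-\le K_i^+\le K_{i-1}^+ .
\end{equation}

We claim that, as functions of $\xi_i$ with the earlier variables fixed,
\begin{equation}\label{eq:shift}
K_i^+(\xi_i)\le K_i^-(\xi_i+1).
\end{equation}
Increasing $\xi_i$ by one can only increase the conductances and the set $\cH_i$. It also raises by $b_j$ the weight of every edge that touches $\Gamma_i$. So the minimiser for $K_i^-(\xi_i+1)$ vanishes at each vertex of $\Gamma_i$ which, before the increase, touches an edge of $W_i$ with positive conductance. Setting it to zero on the rest of $\Gamma_i$ does not change its energy at $\xi_i$. This proves \eqref{eq:shift}.

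The total variation distance between $\mathcal N(0,1)$ and $\mathcal N(1,1)$ is less than $1/2$. By \eqref{eq:nested}, the function $K_i^-$ takes values in $[K_{i-1}^-,K_{i-1}^+]$. Averaging over $\xi_i$ therefore gives
\[
\Ev_{\xi_i}[K_i^+-K_i^-]\le\Ev_{\xi_i}[K_i^-(\xi_i+1)-K_i^-(\xi_i)]\le\tfrac12(K_{i-1}^+-K_{i-1}^-).
\]
Hence $\Ev[K_n^+-K_n^-]\le2^{-n}N^{27}$. By Markov's inequality, $K_n^+-K_n^-\le2^{-n/2}$ w.o.p.

Now suppose that $x$ is joined to distance $\rho_j$. Then $K_n^+\ge1/N$ by \eqref{eq:size}, and so $K_n^-\ge1/(2N)$. For $y$ in the cluster of $x$ in $W_n$, let $\pi(y)$ be the probability that the walk from $y$ first meets $\cH_n\cup\Gamma_n$ outside $\cH_n$. Put $\pi=0$ elsewhere. Let $f^\pm$ be minimisers for $K_n^\pm$.

Since $\pi$ is harmonic wherever $f^+\ne0$, we have $\cE_n(f^+,\pi)=0$. Since $\pi-\pi(x)f^-$ vanishes at $x$ and on $\cH_n$, we have $\cE_n(f^-,\pi)=K_n^-\pi(x)$. Finally, $\cE_n(f^+-f^-)=K_n^+-K_n^-$. Thus
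\[
\frac{\pi(x)}{2N}\le\cE_n(f^--f^+,\pi)\le\big(2^{-n/2}N^{27}\big)^{1/2}.
\]
As $n=\Lambda^2$, this gives $\pi(x)\le N^{-10}$.
\end{proof}

\subsection{The number of refined boxes}

Fix a \emph{root} box $B^*$, of generation $i_0$. For $j\ge i_0$ and $\eta\ge0$, let $\cS_j(g,c,\eta)$ be the set of last boxes of chains $B^*=B_{i_0},B_{i_0+1},\dots,B_j$, each a child of the previous one, such that
\[
\Delta(B_i)\le2t_i+\eta\qquad\text{for all }i_0<i\le j .
\]
Thresholds are $1$-Lipschitz functions of $g$ in the supremum norm. Therefore
\begin{equation}\label{eq:stable}
\cS_j(g,c,\eta)\subset\cS_j\big(g',c',\eta+\|g-g'\|_\infty+|c-c'|\big).
\end{equation}

\begin{proposition}\label{prop:count}
W.o.p., for all roots, all $c\in\LL$ and all $i_0\le j\le J^*$,
\[
\#\cS_j(g,c,\eta_j)\le M:=\Lambda^{3q+3}.
\]
\end{proposition}

\begin{proof}
Fix the root and $c$.

\emph{Step 1: small gaps are rare.} Split the boxes of generation $i\ge1$ into at most $C$ classes, such that the $2\rho_i$-neighbourhoods of the boxes in one class are disjoint. For one class, choose disjointly supported bumps $\psi_B$ of scale $\rho_i$, equal to one within distance $h$ of $B$. Apply (G2) with some $b\le\rho_i^\nu/C$.

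Each finite threshold of $B$ equals its value for $g'$ plus $b\xi_B$, and there are at most $CR^{2d}$ thresholds. Given $g'$, the events $\{\Delta(B)\le t\}$ in the class are therefore independent, each with probability at most $CR^{2d}t/b$. Let $\mathcal B$ be a subfamily of the class, determined by $g'$. If
\begin{equation}\label{eq:rare}
\#\mathcal B\cdot CR^{2d}\,t/b\le e^{-1},
\end{equation}
then a union bound over subsets shows that, with conditional probability at least $1-e^{-\Lambda^2}$, fewer than $\Lambda^2$ boxes of $\mathcal B$ have $\Delta\le t$.

\emph{Step 2: bounded branching.} Let $\mathcal B$ consist of the children, in one class, of a given box of generation $i-1$. Take $b=\rho_i^\nu/C$ and $t=3\eta_i$. The left side of \eqref{eq:rare} is at most $CR^{3d-q\nu}\le e^{-1}$. So, w.o.p., no box has more than $\Lambda^3$ children with $\Delta\le3\eta_i$, where $i$ is their generation.

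Every chain defining $\cS_j(g,c,\eta_j)$ satisfies $\Delta(B_i)\le2t_i+\eta_j\le3\eta_i$. This proves the proposition for $j\le i_0+q$. For $j=i+q$ with $i>i_0$, we have $\eta_j=t_i$, and so
\begin{equation}\label{eq:branch}
\#\cS_{i+q}(g,c,\eta_{i+q})\le\Lambda^{3q}\,\#\cS_i(g,c,t_i).
\end{equation}

\emph{Step 3: most chains end.} We show that, w.o.p.,
\begin{equation}\label{eq:prune}
\#\cS_i(g,c,\eta_i)\le M\quad\Longrightarrow\quad\#\cS_i(g,c,t_i)\le\Lambda^3 .
\end{equation}
Together with \eqref{eq:branch}, this completes the proof by induction.

Fix a class of generation $i$, and now use the much smaller amplitude $b=\eta_i/(4\Lambda)$. W.o.p.\ all $|\xi_B|\le\Lambda$, so that $\|g-g'\|_\infty\le\eta_i/4$. Since $t_i\le\eta_i/4$, \eqref{eq:stable} gives
\[
\cS_i(g,c,t_i)\subset\cS':=\cS_i(g',c,\eta_i/2)\subset\cS_i(g,c,\eta_i).
\]
The family $\cS'$ is determined by $g'$. On the event $\#\cS'\le M$, let $\mathcal B$ be its intersection with the class, and let $t=3t_i$. We have $\Lambda^{3q}\le R^{q\nu/2}$ and $q\nu/2\ge2d+1$. The left side of \eqref{eq:rare} is thus at most
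\[
C\Lambda^{3q+4}R^{2d-q\nu}\le C\Lambda^4/R\le e^{-1}.
\]
Every box of $\cS_i(g,c,t_i)$ has $\Delta\le3t_i$. So w.o.p.\ each class contains fewer than $\Lambda^2$ of them, and \eqref{eq:prune} follows.
\end{proof}

From now on, the \emph{good event} is the event on which the conclusions of (G1), Lemma~\ref{lem:screen} and Proposition~\ref{prop:count} all hold.

\subsection{Connectivity}

\begin{proposition}\label{prop:refine}
On the good event, for all $c\in\LL$ and $U\subset V$, Algorithm~\ref{alg:refine} costs at most $\Lambda^C(1+\#U)$. It puts two points of $U$ into the same class if and only if a $c$-path joins them. In particular, step 1 of Algorithm~\ref{alg:main} finds $\hat\tau$ with $0\le\tau-\hat\tau<1/N$, at cost $\Lambda^C$.
\end{proposition}

\begin{proof}
Let $B$ be an inspected box of generation $j\ge1$ that does not meet $U$. By Lemma~\ref{lem:coarse}(a),
\begin{equation}\label{eq:flag}
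\Delta(B)\le t_j\quad\Longrightarrow\quad B\text{ is flagged}\quad\Longrightarrow\quad\Delta(B)\le2t_j .
\end{equation}
If $B$ is not flagged, then it links $y$ and $y'$ exactly when $\theta_B(y,y')\ge c$. In particular, linked points are always joined by a $c$-path.

Each box in $F_j$ ends a chain of flagged boxes starting at $V$. Take as root the last member of this chain that is $V$ or meets $U$. By \eqref{eq:flag}, the box belongs to $\cS_j(g,c,0)$ for this root. There are at most $1+C\Lambda\,\#U$ possible roots, so Proposition~\ref{prop:count} gives $\#F_j\le\Lambda^C(1+\#U)$. Each box has at most $CR^d$ children, and $\rho_{J^*}\le R^{2q+2}h$. The cost bound follows.

It remains to prove the following claim, by descending induction on $j$. \emph{Let $B$ be $V$ or an inspected box, of generation $j$. If $y,y'\in B\cap(V_{j+1}\cup U)$ are joined by a $c$-path in $B$, then they are connected by links.} The case $B=V$ gives the proposition.

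The claim was shown above if $B$ is not flagged. It follows from step 3 if $B$ is flagged and $j=J^*$. So let $B$ be flagged with $j<J^*$, and let $y=x_0,\dots,x_m=y'$ be the path.

To each $x_i$ we assign a point $y_i\in V_{j+2}\cup U$, joined to $x_i$ by a $c$-path in $V(x_i,2\rho_{j+1})$. Take $y_0=y$ and $y_m=y'$. For $0<i<m$, take $y_i=y$ if $x_0,\dots,x_i$ all lie in $V(x_i,\rho_{j+1})$. Otherwise Lemma~\ref{lem:screen} joins $x_i$ to a $(j+1)$-hub, and we take its anchor.

Let $z_i$ be a nearest point of $V_{j+1}$ to $x_i$. Then $z_i\in B$, so $V(z_i,3\rho_{j+1})$ is a child of $B$ and is inspected. It contains a $c$-path from $y_i$ to $y_{i+1}$. By induction these two points are connected by links, and hence so are $y$ and $y'$.
\end{proof}

\subsection{Localisation of the flow}

\begin{proposition}\label{prop:local}
Assume \eqref{eq:fine}. On the good event:
\begin{enumerate}
\item[(a)] for each $j\le J$, the set $Z_j$ is covered by at most $M$ boxes of side at most $6\rho_j$, and $\sum_{e\notin Z_j}\mu_e\le C/N$;
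\item[(b)] Algorithm~\ref{alg:main} returns $\widehat K=(1+\cO(1/N))K$, at expected cost $\Lambda^C(\sigma^{1/\nu}h)^{-d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide all conductances by $e^{\sigma c}$. Since $3\delta\le\tau-c\le4\delta$, \eqref{eq:Ktau} becomes $N^2\le K\le N^5$. Call an edge \emph{strong} if $w_e\ge c^+$, and \emph{intermediate} if $c\le w_e<c^+$. By \eqref{eq:size}, the resistances of the strong edges sum to at most $N^{-7}$. Intermediate conductances are at most $N^9$.

\emph{Step 1: truncation.} Let $K_c$ be the effective conductance of $G_c$. Capping the conductances increases the effective resistance by at most $N^{-25}$, by Thomson's principle. Deleting the edges with $w_e<c$ then lowers the effective conductance by at most $N$, by Dirichlet's principle. Hence
\[
(1-2/N)K\le K_c\le K .
\]
Let $\phi:V\to[0,1]$ be the potential in $G_c$, set to zero on clusters that meet no electrode. By Cauchy--Schwarz, along any $(c+26\delta)$-path it varies by at most
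\begin{equation}\label{eq:flat}
\big(K_c\,d!\,\#E\,N^{-26}\big)^{1/2}\le N^{-10}.
\end{equation}

\emph{Step 2: potential differences outside $Z_j$.} Let $j\le J$, and let $e=\{x,x'\}\notin Z_j$ with $w_e\ge c$. We claim that
\begin{equation}\label{eq:quiet}
|\nabla_e\phi|\le3N^{-10}.
\end{equation}
We may assume that the cluster of $e$ in $G_c$ meets an electrode. For $1\le i\le j$, let $B_i$ be the box of generation $i$ centred at a nearest point of $V_i$ to $x$, and let $B_0=V$. Each $B_i$ contains $e$ and is a child of $B_{i-1}$. Since $e\notin Z_j$, some $B_i$ is inspected but not flagged. For this $i$, \eqref{eq:flag} gives $\Delta(B_i)>t_i$. The definition of $J$ gives $t_i\ge R^\nu/\sigma\ge26\delta$.

Let $\cH$ be the set of $i$-hubs joined to $x$ by a $c$-path in $V(x,\rho_i+h)$. Their anchors are joined to each other by $c$-paths in $B_i$. Since $\Delta(B_i)>t_i$, they are also joined by $(c+t_i)$-paths. By Lemma~\ref{lem:coarse}(b) and \eqref{eq:flat}, $\phi$ varies by at most $N^{-10}$ on $\cH$.

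Run the walk from $x$ until it first meets an $i$-hub. This happens no later than its first visit to an electrode, and $\phi$ is harmonic off the electrodes. With probability at least $1-N^{-10}$, the hub belongs to $\cH$. This follows from Lemma~\ref{lem:screen} if a $c$-path joins $x$ to distance $\rho_i$; otherwise the walk cannot leave $V(x,\rho_i)$. By optional stopping, $\phi(x)$ is within $N^{-10}$ of the convex hull of $\phi(\cH)$. The same holds for $x'$, which proves \eqref{eq:quiet}.

\emph{Step 3: a localised flow.} Consider the unit current in $G_c$. By \eqref{eq:quiet}, the sum of its absolute values over the intermediate edges outside $Z_j$ is at most
\[
N\cdot N^9\cdot3N^{-10}/K_c\le6N^{-2}.
\]
Decompose the current into paths, and discard those that use such an edge. What remains is a flow of strength at least $1-6N^{-2}$, supported on the strong edges and on the intermediate edges of $Z_j$. It is at most one on each edge, and its energy on the intermediate edges is at most $1/K_c$.

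\emph{Step 4: conclusion.} Halve all conductances outside $Z_j$ in the original network. The flow from Step 3 then has energy at most $1/K_c+2N^{-7}$, so the new effective conductance is at least $(1-C/N)K$. Testing with the original potential shows that it is at most $(1-\frac12\sum_{e\notin Z_j}\mu_e)K$. This proves the energy bound in (a). The number of boxes is at most $M$, because $F_j\subset\cS_j(g,c,0)$ for the root $V$.

By Proposition~\ref{prop:refine}, the reduced network is obtained by contracting all strong edges, and then deleting everything except the intermediate edges of $Z$. The flow from Step 3, with $j=J$, shows that its effective conductance is at least $(1-C/N)K$. Conversely, its unit current can be routed through spanning trees of the contracted clusters, with size at most one on each edge. This gives a unit flow in the original network, with additional energy at most $N^{-7}$. Since $1/K\ge N^{-5}$, the reduced conductance is at most $(1+C/N)K$.

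Finally, $\rho_J\le R^{2q+2}\sigma^{-1/\nu}$ gives $\#Z\le\Lambda^C(\sigma^{1/\nu}h)^{-d}$. The cost bound follows from Proposition~\ref{prop:refine} and the Spielman--Teng theorem.
\end{proof}

\section{Conclusions \& Further Work}\label{sec:concl}

We have proved an exponential separation between sample-adaptive and sample-independent hierarchies for the effective permeability of a rough lognormal medium. The refinement is driven by local connectivity thresholds, and it yields multilevel estimators whose complexity is controlled for all values of the contrast. Several questions remain.\smallskip

\noindent\emph{Practical algorithms.} The exponent $p$ produced by the proof is large, and the constants depend on the correlation length. We make no claim of practical efficiency for the parameters chosen here, nor of optimality for the exponent $\gamma$. It would be useful to know whether a simpler a posteriori estimator finds the same boxes.\smallskip

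\noindent\emph{Other quantities and fields.} We have not treated pressure functionals driven by a source term, such as the one in the experiments of \cite{clmc}. These can depend on bottlenecks at many different levels. The upper bound uses the Mat\'ern covariance only through the modulus of continuity behind (G1) and the decomposition (G2), with the same exponent $\nu$ in both. It does not cover $\nu\ge1$ or the separable exponential covariance.

\appendix

\section{Proof of the Complexity results}\label{app:complexity}

\subsection{Proof of Theorem \ref{thm:upper}}

Choose a large constant $C_2$, then a larger constant $C_1$, and put $\Lambda=\lceil C_1\log(3\sigma/\epsilon)\rceil$. Then $1/\epsilon\le\sigma/\epsilon\le e^{\Lambda/C_1}$. There are two cases.

If $\epsilon\ge C_2\Lambda$, let $h$ be the largest dyadic number with $\sigma\Lambda^2h^\nu\le\epsilon/C_2$. Condition \eqref{eq:size} holds for large $C_1$. Run only step 1 of Algorithm~\ref{alg:main}, and return $\sigma\hat\tau$. On the good event, Proposition~\ref{prop:refine} and Lemma~\ref{lem:first} bound the cost by $\Lambda^C$ and the error by
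\[
C\sigma\Lambda^2h^\nu+C\Lambda+\sigma/N\le\epsilon/2 .
\]

If $\epsilon<C_2\Lambda$, put $H=(\sigma\Lambda^2)^{-1/\nu}$, and let $h$ be the largest dyadic number with $(h/H)^{2s}\le\min(\epsilon,1)/C_2$. Since $\sigma\le C_2\Lambda e^{\Lambda/C_1}$, conditions \eqref{eq:size} and \eqref{eq:fine} hold for large $C_1$. Run Algorithm~\ref{alg:main}, and return $\log(h^{d-2}\widehat K)$. Property (G1) with $\rho=H$ gives the hypothesis of Lemma~\ref{lem:second}. By that lemma and Proposition~\ref{prop:local}, the root mean square error on the good event is at most
\[
C(h/H)^{2s}+C/N\le\epsilon/2 .
\]
The expected cost on that event is at most $\Lambda^C(\sigma^{1/\nu}h)^{-d}\le\Lambda^C(1+\epsilon^{-\gamma})$.

In both cases we add two safeguards. We stop and return zero if a step is undefined, or if steps 1--4 exceed the cost bound that holds on the good event. We also clip the output to $[-\sigma\Lambda,\sigma\Lambda]$. On the good event $|\cQ|\le\sigma\Lambda$, so neither safeguard increases the error there. The cost bound now holds unconditionally. By Cauchy--Schwarz, the complement of the good event contributes at most $C\sigma^2\Lambda^2e^{-\Lambda^2/C}\le\epsilon^2/2$ to the mean square error. \qed

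\subsection{Proof of Theorem \ref{thm:lower}}

Let $\Lambda=\lceil C\log\sigma\rceil$, and let $h$ be the largest dyadic number not exceeding $\sigma^{-1/\nu}$, so that \eqref{eq:size} and \eqref{eq:fine} hold. Take $X_e$ to be the midpoint of $e$. The modulus of continuity in Section~\ref{sec:field} and Lemma~\ref{lem:first} give
\[
\|\widehat Q-\sigma\tau\|_{L^2}\le C\Lambda .
\]
For a large constant $p_0$, choose $j$ with $\Lambda^{p_0}\le\sigma\rho_j^\nu<R^\nu\Lambda^{p_0}$. For large $\sigma$, we have $1\le j\le J$ and $\eta_j\ge16\delta$. It suffices to derive a contradiction from the assumption $n\rho_j\le10^{-3}$.

\emph{Step 1: translating the points.} For $T\in h\Z\cap[0,1/8]$, let $\widehat Q_T$ and $\tau_T$ be the estimator and the threshold for the field $g(\cdot+T\eone)$. By stationarity, $\|\widehat Q_T-\sigma\tau_T\|_{L^2}\le C\Lambda$. The variable $\widehat Q_T$ depends only on values of $g$ on $n$ hyperplanes $\{x_1=\mathrm{const}\}$. Denote their union by $\Pi_T$.

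For $m\in\{0,1,2\}$, let $\cA_m$ be the set of continuous functions on $[0,9/8]\times[0,1]^{d-1}$ that are at least $m$ where $|x_1-\frac12|\ge\frac18$, and at most $-m$ where $|x_1-\frac12|\le\frac1{16}$. The law of $g$ has full support in the continuous functions on this set. So $P_0:=\Py(g\in\cA_2)$ is positive, and it does not depend on $\sigma$. If $g\in\cA_0$, then $\tau_T=\tau$ for every $T$. Indeed, both equal the best level of a crossing of the slab $\frac38\le x_1\le\frac58$: this level is at most zero, and a crossing extends along straight lines to the electrodes.

Call $e$ \emph{free} if $X_e$ is farther than $3\rho_j$ from $\Pi_T$. For each $e$, the proportion of shifts $T$ for which it is not free is at most $56n\rho_j\le1/2$. We can therefore fix a deterministic $T$ such that
\begin{equation}\label{eq:free}
\Ev\Big[\one_{\{g\in\cA_2\}}\sum_{e\text{ free}}\mu_e\Big]\ge P_0/2 .
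\end{equation}

\emph{Step 2: unobserved variables.} For each $z\in V_j$ farther than $2\rho_j$ from $\Pi_T$, choose a bump $\psi_z$ of scale $\rho_j$, equal to one within distance $\rho_j$ of $z$ and vanishing beyond distance $2\rho_j$. Apply (G2) with $b=\eta_j/\Lambda^2$. Then $\widehat Q_T$ is a function of $g'$, and w.o.p.\ $\|g-g'\|_\infty\le\eta_j/16$.

With root $V$, put $\cS'=\cS_j(g',\tau(g'),\eta_j/2)$. Let $c$ and $F_j$ be as in steps 2 and 3 of Algorithm~\ref{alg:main}. W.o.p.\ we have $|c-\tau(g')|\le4\delta+\eta_j/16$, so \eqref{eq:stable} gives
\[
F_j\subset\cS'\subset\cS_j(g,c,\eta_j).
\]
By Propositions~\ref{prop:count} and~\ref{prop:local}, w.o.p.\ $\#\cS'\le M$, and the edges outside the boxes of $\cS'$ have total energy fraction at most $C/N$.

Let $\Omega'=\{g'\in\cA_1,\ \#\cS'\le M\}$. Let $I$ be the set of bump centres within distance $4\rho_j$ of the centre of a box in $\cS'$. Both are determined by $g'$, and $\#I\le CM$ on $\Omega'$. Up to events whose complements have overwhelming probability,
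\[
\{g\in\cA_2\}\subset\Omega'\subset\{g\in\cA_0\}.
\]
The second inclusion, Step 1 and \eqref{eq:Ktau} give
\begin{equation}\label{eq:small}
\big\|\one_{\Omega'}(\log K-\widehat Q_T)\big\|_{L^2}\le C\Lambda .
\end{equation}
Here the exceptional event is negligible because $\|\sigma(\tau-\tau_T)\|_{L^4}\le C\sigma$.

\emph{Step 3: integration by parts.} We have $\partial\log K/\partial w_e=\sigma\mu_e$. Gaussian integration by parts, conditionally on $g'$, gives
\[
\Ev\Big[\one_{\Omega'}(\log K-\widehat Q_T)\sum_{z\in I}\xi_z\Big]
=\sigma b\;\Ev\Big[\one_{\Omega'}\sum_e\mu_e\sum_{z\in I}\psi_z(X_e)\Big].
\]
By \eqref{eq:small} and Cauchy--Schwarz, the left side is at most $C\Lambda M^{1/2}$. Each free edge in a box of $\cS'$ has $\psi_z(X_e)=1$ for some $z\in I$. By \eqref{eq:free}, the right side is thus at least $\sigma bP_0/4$ for large $\sigma$.

Since $b=\rho_j^\nu R^{-q\nu}\Lambda^{-2}$, it follows that $\sigma\rho_j^\nu\le\Lambda^C$, with $C$ independent of $p_0$. This is a contradiction once $p_0>C$. \qed

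\subsection{Proof of Corollary \ref{cor:clmc}}

By Theorem~\ref{thm:upper}, $Q(j)\to\cQ$ in $L^2$, and for $j\ge1$
\[
\Ev\big[(Q(j)-Q(j-1))^2\big]\le v_j:=C\sigma^2e^{-2j}.
\]
The expected cost of this difference is at most $\mathcal C_j:=C(1+j)^p\big(1+(\sigma e^{-j})^{-\gamma}\big)$.

(a) Since $r<2$, Minkowski's inequality gives
\[
\|Y\|_{L^2}\le\int_0^\infty e^{r\ell/2}\,\Big\|\frac{dQ}{d\ell}(\ell)\Big\|_{L^2}\,d\ell\le C\sigma .
\]
Now \eqref{eq:var} gives the variance bound, and Fubini's theorem gives $\Ev[Y]=\lim_j\Ev[Q(j)]=\Ev[\cQ]$. Level $j$ is needed only if $L>j-1$. As $r>\gamma$ and $\sigma\ge1$, the expected cost is at most $\sum_je^{-r(j-1)}\mathcal C_j\le C$.

(b) Here $\gamma>2$. Stop at the first $j_*$ with $\sigma e^{-j_*}\le\varepsilon/2$, and put $S=\sum_{j\le j_*}(v_j\mathcal C_j)^{1/2}$. Use $\lceil2\varepsilon^{-2}S(v_j/\mathcal C_j)^{1/2}\rceil$ independent samples of the $j$-th difference. The mean square error is at most $\varepsilon^2$, and the expected cost is at most $\sum_{j\le j_*}\mathcal C_j+2\varepsilon^{-2}S^2$. Summing the geometric series gives
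\[
S\le C\sigma+C\big(\log(3\sigma/\varepsilon)\big)^{p/2}\varepsilon^{1-\gamma/2},
\]
and $\sum_{j\le j_*}\mathcal C_j$ also satisfies the stated bound. \qed

\section{Finite Element Error Estimates}\label{app:fe}

In this appendix, $g$ is a fixed continuous function on $\overline D$, and $\osc_h:=\sup_{|x-y|\le h}|g(x)-g(y)|$.

\begin{lemma}\label{lem:first}
For any choice of the points $X_e$, we have $|\cQ-\sigma\tau|\le C\sigma\osc_h+C\Lambda$.
\end{lemma}

\begin{proof}
Take the piecewise linear interpolant of the indicator used for \eqref{eq:Ktau}. It is nonconstant only on simplices having an edge with $w_e\le\tau$. Hence $\keff\le Ch^{-2}e^{\sigma(\tau+C\osc_h)}$.

Conversely, take a simple $\tau$-path between the electrodes that has no edge inside an electrode. For each of its vertices $x$, let $D_x=\{y\in D:|y-x|<h\}$. On these sets, $g\ge\tau-C\osc_h$. By Poincar\'e's inequality, the means of $u$ over consecutive sets differ by at most $Ch^{1-d/2}\|\nabla u\|_{L^2(D_x\cup D_{x'})}$. The first and last means differ from $1$ and $0$ by bounds of the same form. Summing and using Cauchy--Schwarz gives
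\[
1\le CNh^{2-d}\int_{\bigcup_xD_x}\|\nabla u\|_2^2\,dx\le CNh^{2-d}e^{-\sigma(\tau-C\osc_h)}\keff .
\]
Take logarithms and use $h\ge1/N$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $h\le H/C$ and $H\le1$. Suppose that $\sigma|g(x)-g(y)|\le(|x-y|/H)^s$ whenever $|x-y|\le H$. If the $X_e$ are independent and uniform in $P_e$, then
\[
\Ev_X\big[(\cQ-\log(h^{d-2}K))^2\big]\le C(h/H)^{4s}.
\]
\end{lemma}

\begin{proof}
Put $a=e^{\sigma g}$ and $\vartheta=(h/H)^s$. Extend $a$ to $\R^d$ by even reflections. Extend $u$ by even reflection across the no-flux faces, and by odd reflection about its boundary value across the electrodes. This gives a weak solution on $\R^d$.

On a ball $B'$ of radius $H/2$, divide $a$ by its value at the centre and rescale to unit size. The ellipticity constants and the $C^s$ norm are then bounded by $C$. The interior $C^{1,s}$ estimate \cite[Section~8.11]{gt}, with local boundedness and Poincar\'e's inequality, gives on the concentric ball $B$ of half the radius
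\[
\|\nabla u\|_{L^\infty(B)}+H^s[\nabla u]_{C^s(B)}\le CH^{-d/2}\|\nabla u\|_{L^2(B')} .
\]
Let $I_hu$ be the nodal interpolant. Since $a$ is comparable to a constant on each such ball, a covering with bounded overlap yields
\[
\int_Da\|\nabla(u-I_hu)\|_2^2\,dx\le C\vartheta^2\keff,\qquad
\int_{P_e}a\|\nabla u\|_2^2\,dx\le C(h/H)^d\keff .
\]
Let $u_h$ be the Galerkin solution, and let $k_h$ be its energy. Galerkin orthogonality gives
\[
0\le k_h-\keff=\int_Da\|\nabla(u-u_h)\|_2^2\,dx\le C\vartheta^2\keff .
\]
By \eqref{eq:kuhn}, $k_h$ is the effective conductance of the network $(\bar\kappa_e)$. Since $d\ge2s$, its energy fractions satisfy
\[
\bar\mu_e\le k_h^{-1}\int_{P_e}a\|\nabla u_h\|_2^2\,dx\le C\big((h/H)^d+\vartheta^2\big)\le C\vartheta^2 .
\]

For edges not inside an electrode, write $h^{d-2}\kappa_e=\bar\kappa_e(1+\zeta_e)$. The $\zeta_e$ are independent and centred, with $|\zeta_e|\le C\vartheta\le1/2$. Put $\Xi=\sum_e\bar\mu_e\zeta_e$. The Dirichlet and Thomson principles give
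\[
\frac{h^{d-2}K}{k_h}\le1+\Xi,\qquad
\frac{k_h}{h^{d-2}K}\le\sum_e\frac{\bar\mu_e}{1+\zeta_e}\le1-\Xi+C\vartheta^2 .
\]
Hence $|\log(h^{d-2}K/k_h)|\le|\Xi|+C\vartheta^2$. Finally, $\Ev_X[\Xi^2]\le C\vartheta^2\max_e\bar\mu_e\le C\vartheta^4$.
\end{proof}

\end{document}
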